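\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Fq}{\mathbb{F}_q}

\begin{document}
\begin{frontmatter}
\title{Large sets of Kirkman triple systems of order $q+2$\\ with prescribed multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang and Shi obtained a large set of Kirkman triple systems LKTS$(q^n+2)$ from an LKTS$(q+2)$, by a construction that preserves invariance under translations. For every sufficiently large prime power $q\equiv1\pmod6$, and with no initial design, we determine exactly which groups of maps $x\mapsto hx+b$ containing the translations of $\Fq$ can act on an LKTS$(q+2)$, preserving its resolutions. This determines the large orders for which an LKTS can be primitive, $2$-homogeneous or $2$-transitive on its systems. In particular, for large $v$ a $2$-transitive LKTS$(v)$ exists if and only if $v-2$ is a prime power congruent to $7$ modulo $24$.
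\end{abstract}
\end{frontmatter}

\section{Introduction}
A \emph{Steiner triple system} STS($v$) is a family of triples of a $v$-set that covers each pair once. Together with a \emph{resolution}, that is, a division of its triples into partitions of the point set (\emph{parallel classes}), it is a \emph{Kirkman triple system} KTS($v$). This requires $v\equiv3\pmod 6$. A \emph{large set} LKTS($v$) consists of $v-2$ such systems on one point set, containing every triple once between them. An \emph{automorphism} of an LKTS is a permutation of the points that permutes the systems and also the parallel classes.

Sylvester asked for an LKTS(15) in 1850, and Denniston \cite{D74} found one by developing a single system modulo $13$. Many later direct constructions prescribe the translations of $\Fq$ and a group of multipliers, and then search for base blocks \cite{D79,CG,ZC,ZCZ}. They treat individual values $q<400$. Schreiber \cite{Sch} and Wilson \cite{Wil} obtained infinite families of highly symmetric large sets of Steiner triple systems from zero-sum triples, but without resolutions. The general results on LKTS closest to ours are the following.

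\begin{theorem}\label{thm:known}
\begin{enumerate}
\item {\rm(Wang and Shi \cite{WS})} Let $q\equiv1\pmod6$ be a prime power. An LKTS$(q+2)$ yields an LKTS$(q^n+2)$ for each $n\ge2$, which is translation invariant if the initial design is.
\item {\rm(Keevash \cite{K2})} An LKTS$(v)$ exists for all large $v\equiv3\pmod6$.
\item {\rm(Wang, Zhou and Chang \cite{WZC}, with the companion paper cited there)} An LKTS$(v)$ exists for all $v\equiv3\pmod6$.
\end{enumerate}
\end{theorem}

A related recursion, from order $q+2$ to order $7q+2$, is given in \cite{W26}.

Thus bare existence is settled. However, parts 2 and 3 prescribe no automorphisms, and part 1 prescribes only translations, given a suitable initial design. In this paper we remove the initial design for all large orders $q^n+2$, and enlarge the translation group by every group of multipliers for which this is possible. Our proofs do not depend on Theorem \ref{thm:known}.

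\section{Main results}
For $H\le\Fq^*$, let $G_H$ be the group of maps $x\mapsto hx+b$ with $h\in H$ and $b\in\Fq$. An LKTS on $\Fq\cup\{\infty_1,\infty_2\}$ \emph{admits} $H$ if every map in $G_H$ extends to an automorphism.

\begin{theorem}\label{thm:main}
There is a constant $q_0$ with the following property. Let $q>q_0$ be a prime power with $q\equiv1\pmod6$, and let $H\le\Fq^*$. An LKTS$(q+2)$ admitting $H$ exists if and only if
\begin{enumerate}
\item $|H|$ is odd, or
\item $|H|\equiv2\pmod4$ and $q\equiv1,7\pmod{24}$.
\end{enumerate}
\end{theorem}

Call an LKTS primitive, $2$-homogeneous or $2$-transitive if its automorphism group acts in that way on the $v-2$ systems. No assumption is made about the action on points.

\begin{cor}\label{cor:class}
Let $v\equiv3\pmod6$ and $v>q_0+2$.
\begin{enumerate}
\item A primitive LKTS$(v)$ exists if and only if $v-2$ is a prime power and is not the square of a Mersenne prime.
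\item A $2$-homogeneous LKTS$(v)$ exists if and only if $v-2$ is a prime power congruent to $7$ modulo $12$.
\item A $2$-transitive LKTS$(v)$ exists if and only if $v-2$ is a prime power congruent to $7$ modulo $24$.
\end{enumerate}
\end{cor}

The conditions in both statements are necessary for every order $v\ge9$. We do not compute $q_0$, and we do not decide sufficiency in general below it. The following refinement of the Wang--Shi recursion needs no lower bound.

\begin{theorem}\label{thm:lift}
Let $q\equiv7\pmod{12}$ be a prime power and let $n$ be odd. If some LKTS$(q+2)$ admits the nonzero squares of $\Fq$, then some LKTS$(q^n+2)$ admits the nonzero squares of $\mathbb F_{q^n}$. The same holds for the full multiplicative groups.
\end{theorem}

With the examples in Section \ref{sec:eg}, this gives explicit $2$-transitive large sets of orders $7^n+2$ and $31^n+2$ for all odd $n$.

The necessary conditions come from one lemma. Its last assertion is Rosa's condition for reverse triple systems \cite{Rosa}.

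\begin{lemma}\label{lem:inv}
Let $\Gamma$ be the automorphism group of an LKTS$(v)$, $v\ge9$. Every involution of $\Gamma$ fixes exactly one point and exactly one system, and $4\nmid|\Gamma|$. If $|\Gamma|$ is even, then $v\equiv3,9\pmod{24}$.
\end{lemma}
\begin{proof}
Let an involution $g$ fix $f$ points, so $f$ is odd. If $g$ preserves a pair $\{a,b\}$, then sending $x$ to the system containing $\{a,b,x\}$ is a $g$-equivariant bijection from the other points to the systems. A transposed pair shows that $f$ systems are fixed, while a pair of fixed points would show that $f-2$ are. Hence $f=1$. A Sylow $2$-subgroup therefore acts freely on $v-1$ points and on $v-3$ systems, so its order is at most $2$.

Let $o$ be the point fixed by $g$, and put $m=(v-1)/2$. In the fixed system, the triples through $o$ are the sets $\{o,x,gx\}$. Colour the other points with two colours so that $x$ and $gx$ always differ. The triples avoiding $o$ cover $m(m-1)$ bichromatic pairs. Each covers $0$ or $2$ of them, and $g$ pairs off these triples. So $4\mid m(m-1)$, which gives the congruence.
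\end{proof}

This proves necessity in Theorem \ref{thm:main}. Sufficiency is proved in the next section.

\begin{proof}[Proof of Corollary \ref{cor:class}]
By Lemma \ref{lem:inv}, $\Gamma$ has a subgroup of odd order and index at most $2$, so it is solvable \cite{FT}. In all three cases the group $\bar\Gamma$ induced on the systems is primitive. Hence $N=v-2$ is a prime power $p^n$, and the stabilizer $\bar\Gamma_0$ of a system is an irreducible subgroup of $\mathrm{GL}(n,p)$.

Suppose that $n=2$ and $p+1$ is a power of $2$. An involution of $\bar\Gamma_0$ fixes no nonzero vector, so it is $-1$. Thus the image of $\bar\Gamma_0$ in $\mathrm{PGL}(2,p)$ has odd order, and it is nontrivial by irreducibility. A minimal normal subgroup of this image is an $\ell$-group for an odd prime $\ell$, so it fixes one or two of the $p+1$ projective points. The whole image, being of odd order, fixes these points. This contradicts irreducibility.

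Suppose that $\bar\Gamma$ is $2$-homogeneous. If its order is odd, then $\binom N2$ is odd. Otherwise it is $2$-transitive, and $N(N-1)$ divides its order. In both cases $N\equiv3\pmod4$. In the second case Lemma \ref{lem:inv} gives $N\equiv7\pmod{24}$.

Conversely, let $q=v-2=p^n$, and let $H_0$ be the group of elements of odd order in $\Fq^*$. Index the systems by their triples $\{\infty_1,\infty_2,c\}$; then $G_H$ acts on them as it does on $\Fq$. Unless $q$ is the square of a Mersenne prime, Zsigmondy's theorem \cite{Zs} shows that $H_0$ lies in no proper subfield, so $G_{H_0}$ is primitive. It is $2$-homogeneous if $q\equiv3\pmod4$. If $q\equiv7\pmod{24}$, Theorem \ref{thm:main} allows $H=\Fq^*$.
\end{proof}

\section{The Construction}
Let $q\equiv1\pmod6$ be a prime power, let $\omega\in\Fq$ have order $3$, and let $H_0$ be the group of elements of odd order in $\Fq^*$. Write $G=G_{\Fq^*}$. We make almost all of the design invariant under $G$. This reduces the problem to finding one perfect matching in a $7$-uniform hypergraph, which we do by the absorbing method \cite{RRS}.

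A \emph{placement} is a tuple $(x,y,z,c,k)\in\Fq^5$ in which $x,y,z,c$ are distinct, $c$ is not the midpoint of two of $x,y,z$, and $k\ne0$. It puts the triple $\{x,y,z\}$ into the class labelled $\pm k$ of the system labelled $c$. The order of $x,y,z$ and the sign of $k$ are immaterial. Its seven \emph{faces} are
\begin{gather*}
\{x,y,z\},\qquad (\{x,y\},c),\quad(\{y,z\},c),\quad(\{z,x\},c),\\
(x,c,\pm k),\quad(y,c,\pm k),\quad(z,c,\pm k).
\end{gather*}
The map $x\mapsto hx+b$ acts on placements and faces, sending $k$ to $hk$. We call the $G$-orbits of faces \emph{vertices}. They are of three kinds.
\begin{enumerate}
\item The orbit of a triple is its \emph{shape}. The shape of $\{0,1,a\}$ determines $a$ up to the six maps generated by $a\mapsto1-a$ and $a\mapsto1/a$. Only the triples $c+\{0,k,-k\}$ and $c+k\{1,\omega,\omega^2\}$ have nontrivial stabilizers. They form two \emph{special} shapes.
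\item The orbit of $(\{x,y\},c)$ is given by the \emph{ratio} $(x-c)/(y-c)\notin\{0,\pm1\}$, taken up to inversion.
\item The orbit of $(x,c,\pm k)$ is given by the \emph{position} $\pm(x-c)/k$.
\end{enumerate}
Let $V$ consist of all vertices except the special shapes, the ratios $\omega$ and $-\omega$, and the positions $\pm1$ and $\pm\omega$. It has $(q-7)/6$ shapes, $(q-7)/2$ ratios and $(q-5)/2$ positions. The group $G$ acts freely on the faces belonging to $V$.

A set $X\subseteq V$ is \emph{$H$-coverable} if some $G_H$-invariant set of placements contains each face belonging to $X$ exactly once, and no other face.

\begin{lemma}\label{lem:complete}
Let $H$ be $H_0$ or $\pm H_0$. If $V\setminus\{\pm t\}$ is $H$-coverable for some position $\pm t\in V$, then there is an LKTS$(q+2)$ admitting $H$.
\end{lemma}
\begin{proof}
Choose $\sigma:\Fq^*\to\{1,2\}$, constant on the cosets of $H_0$, with $\sigma(-k)\ne\sigma(k)$. Let $P_{c,\pm k}$ consist of the triples placed at $(c,\pm k)$, together with
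\[
\{c,c+tk,c-tk\},\quad\{\infty_{\sigma(k)},c+k,c-\omega k\},\quad
\{\infty_{\sigma(-k)},c-k,c+\omega k\}.
\]
Let $P_{c,*}$ consist of $\{\infty_1,\infty_2,c\}$ and the triples $c+k\{1,\omega,\omega^2\}$. All these are parallel classes. Let $\mathcal B_c$ be their union for fixed $c$.

In $\mathcal B_c$, the placements cover each pair whose ratio is in $V$ once. The added triples cover once the pair $\{\infty_1,\infty_2\}$, the pairs through $c$, and the pairs of ratio $-1$, $\omega$ or $-\omega$. The point $c+k$ is joined to $\infty_{\sigma(k)}$ and to $\infty_{\sigma(-\omega^2k)}$, which are different. So $\mathcal B_c$ is a KTS.

Each triple of nonspecial shape is placed once, and a triple of special shape determines its $c$. For distinct $a,b\in\Fq$, the equation $\{c+k,c-\omega k\}=\{a,b\}$ has two solutions, with opposite values of $k$. Hence each triple $\{\infty_i,a,b\}$ occurs once, as does each $\{\infty_1,\infty_2,c\}$. Finally, $x\mapsto hx+b$ extends to an automorphism by fixing the infinite points if $h\in H_0$ and exchanging them otherwise.
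\end{proof}

For a placement $B$, let $\partial_HB$ be the formal sum of the $G_H$-orbits of its seven faces, and put $\partial=\partial_{\Fq^*}$. If $\partial B$ consists of seven distinct vertices of $V$, we call this set an \emph{edge}. A subset of $V$ that has a perfect matching (a partition into edges) is $\Fq^*$-coverable: develop the corresponding placements under $G$.

There is a multiplicative obstruction to perfect matchings. Define a map $\phi$ from vertices to $\Fq^*/(\Fq^*)^6$ by
\[
\{x,y,z\}\mapsto\bigl((x-y)(y-z)(z-x)\bigr)^{-2},\qquad
a\mapsto\frac{(a-1)^2}{a},\qquad \pm p\mapsto p^2
\]
on shapes, ratios and positions respectively. Since $\phi(x/y)=(x-y)^2/(xy)$, the product of $\phi$ over the faces of a placement is $1$. An integer vector $w$ indexed by vertices is \emph{balanced} if its sums over the three kinds have the form $(m,3m,3m)$ and $\prod_u\phi(u)^{w(u)}=1$. We identify sets with their indicator vectors. Thus every $\partial B$ is balanced. Note that $\phi(u)$ is a nonsquare exactly when $u$ is a nonsquare ratio.

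From now until the proof of Theorem \ref{thm:main} is complete, $q$ is sufficiently large. The next lemma shows that there is no further integral obstruction, and that short vectors have short representations.

\begin{lemma}\label{lem:lattice}
For every $b$ there is an $N$, independent of $q$, such that each balanced vector $w$ with $\sum_u|w(u)|\le b$ is a sum of at most $N$ vectors $\pm\partial B$.
\end{lemma}
\begin{proof}
Write $w\equiv w'$ if $w-w'$ is a sum of boundedly many vectors $\pm\partial B$. Write $\sim$ for this relation with the positions ignored, and $\approx$ when coefficients are also taken modulo $2$. We shall combine only boundedly many such relations. Let $\tau(x,y,z)$, $\rho(a)$ and $\pi(p)$ be the unit vectors of a shape, a ratio and a position.

\emph{Step 1: positions.} Comparing $(x,y,z,0,1)$ with $(x,y,z,0,1/\lambda)$ gives
\begin{equation}\label{eq:scale}
\pi(\lambda x)+\pi(\lambda y)+\pi(\lambda z)\equiv\pi(x)+\pi(y)+\pi(z).
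\end{equation}
Put $D(x)=\pi(x)-\pi(1)$. Given $x\ne0$, choose $y,z$ so that \eqref{eq:scale} applies both to $x$ and to $1$. Subtraction gives $D(\lambda x)\equiv D(\lambda)+D(x)$, and then \eqref{eq:scale} gives $D(\lambda^3)\equiv3D(\lambda)\equiv0$. A bounded balanced vector supported on positions has the form $\sum\pm D(p_i)$, where $\prod p_i^{\pm1}$ is a cube. It is therefore $\equiv0$. So it suffices to prove $w\sim0$.

\emph{Step 2: even vectors.} Call a pair of distinct elements $x,y\notin\{0,1\}$ good if $x+y\notin\{0,2\}$, and for a good pair put
\[
\psi(x,y)=\rho(x/y)-\rho\bigl((x-1)/(y-1)\bigr).
\]
For a triangle of good pairs, comparing $c=0$ with $c=1$ gives
\begin{equation}\label{eq:tri}
\psi(x,y)+\psi(y,z)+\psi(z,x)\sim0.
\end{equation}
If all pairs in $\{x,y,z,u\}$ are good, add \eqref{eq:tri} for $xyz,xyu$ and subtract it for $xzu,yzu$. This gives $2\psi(x,y)\sim2\psi(z,u)$. Any two good pairs can be compared in this way with a common third pair, so all the vectors $2\psi$ are equivalent. Now \eqref{eq:tri} gives $6\psi\sim0$, and $\psi(1-x,1-y)=-\psi(x,y)$ gives $4\psi\sim0$. Hence $2\psi\sim0$.

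For distinct $a,a'\notin\{0,\pm1\}$, take $y=(1-a')/(a-a')$ and $x=ay$. This pair is good, and $\psi(x,y)=\rho(a)-\rho(a')$. Every shape occurs in a placement, so shapes can be eliminated from any vector. Consequently $2w'\sim0$ for every bounded $w'$ whose ratio sum is three times its shape sum. So it suffices to prove $w\approx0$.

\emph{Step 3: parity.} Place the four triples of a $4$-set with one suitable $c$. Each ratio occurs twice, so
\begin{equation}\label{eq:four}
\tau(x,y,z)+\tau(u,x,y)+\tau(u,y,z)+\tau(u,z,x)\approx0.
\end{equation}
If $a\ne0$ and $a^4\ne1$, the placement $(1,a,a^2,0,1)$ has ratios $a,a,a^2$ and the shape of $\{0,1,-a\}$. Applying this to $a$ and $-a$ gives
\begin{equation}\label{eq:gp}
\tau(0,1,-a)\approx\rho(a^2)\approx\tau(0,1,a).
\end{equation}
Fix distinct $x,y,z$, and put $x'=2u-x$. For all but boundedly many $u$, \eqref{eq:gp} gives $\tau(u,x,y)\approx\tau(u,x',y)$ and $\tau(u,x,z)\approx\tau(u,x',z)$. Then \eqref{eq:four} gives $\tau(x,y,z)\approx\tau(x',y,z)$. Each shape is thus equivalent to all but boundedly many shapes, and so any two shapes are equivalent.

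Let $a,a'$ be ratios with the same quadratic character. If $aa'\ne\pm1$, the placement $(a,1,1/a',0,1)$ and \eqref{eq:gp} show that $\rho(a)+\rho(a')$ is equivalent to a sum of two shapes, hence to $0$. If $aa'=\pm1$, we reach the same conclusion through a third ratio of that character.

Finally, eliminate the shapes from $w$. The resulting vector is balanced and has ratio sum $0$. Its sums over the square ratios and over the nonsquare ratios are therefore both even. Hence $w\approx0$.
\end{proof}

We now turn signed sums into absorbers. The two stages of the proof follow the splitting and elimination steps of Keevash's clique exchange \cite{K1,K2}. Here the new faces must also lie in distinct orbits.

\begin{lemma}\label{lem:absorber}
For every $N$ there are $\delta>0$ and $L$ with the following property. Let $H\le\Fq^*$, let $Y$ be a set of $G_H$-orbits of faces that is a sum of at most $N$ vectors $\pm\partial_HB$, and let $R$ be a set of at most $\delta q$ vertices. Then there are families $M^+,M^-$ of placements and a set $W$ of at most $L$ $G_H$-orbits such that
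\[
\sum_{B\in M^+}\partial_HB=Y+W,\qquad \sum_{B\in M^-}\partial_HB=W,
\]
and the members of $W$ lie in distinct vertices, none of which is in $R$.
\end{lemma}
\begin{proof}
Index the five coordinates of a placement by $\mathbb F_5$. Each face is determined by three coordinates. Consider the words $(f(i))_{i\in\mathbb F_5}$ for $f\in\mathbb F_5[X]$. Let $C_0$ be the set of words with $\deg f\le2$, and $C_1$ the set with $f$ a monic cubic. Both sets project bijectively onto any three coordinates. For a $3$-set $I$ of coordinates, let $w_I$ be the word of $C_1$ vanishing on $I$. It has no other zero. Distinct words $w_I,w_J$ have no nonzero entry in common, since otherwise they would agree in three coordinates.

An \emph{array} $(a_{i,s})_{i,s\in\mathbb F_5}$ turns a word $(s_i)$ into the tuple $(a_{i,s_i})$. The tuples from $C_0$ and those from $C_1$ have the same formal faces, each once. So the signed family $C_1-C_0$ has $\partial_H=0$. Some entries of our arrays will be variables, to be given values at the end. Write $Y=\sum_j\varepsilon_j\partial_HB_j$ with $\varepsilon_j=\pm1$.

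\emph{First stage.} For each $j$, take an array whose zero word gives $B_j$ and whose other $20$ entries are new variables. Add $\varepsilon_j(C_1-C_0)$ to the signed family, cancelling $B_j$. The face of $B_j$ on the coordinates $I$ now lies in the term $B_{j,I}$ given by $w_I$, with sign $\varepsilon_j$. Every other face of the array contains a variable and occurs once with each sign. Put these other faces on a list.

\emph{Second stage.} Pair off constant faces that have opposite signs and lie in the same $G_H$-orbit, leaving one positive face for each member of $Y$. Cons𝑖der such a pair, lying in $B_{j,I}$ and $B_{j',I'}$. Here $j\ne j'$, since the signs differ. Transform $B_{j',I'}$ by an element of $G_H$, a reordering of its first three entries and a sign change of its last, so that it agrees with $B_{j,I}$ on $I$. This does not change $\partial_H$. Its other two entries become invertible affine functions of distinct variables.

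Take a new array in which the zero word gives $B_{j,I}$, the word $w_I$ gives the transformed $B_{j',I'}$, and the other $18$ entries are new variables. Adding $\varepsilon_j(C_1-C_0)$ cancels these two terms. Their common face disappears, and each of their other faces reappears with its former sign. The remaining faces of the new array occur once with each sign. Add these remaining faces to the list.

Let $M^+$ and $M^-$ be the positive and negative terms after all pairs have been treated. Let $W$ consist of the $G_H$-orbits of the listed faces, whose number is bounded by some $L=L(N)$. The two identities hold by construction.

Give the variables independent uniform values in $\Fq$. Each condition in the definition of a placement either involves a variable, and fails with probability $1/q$, or is inherited from some $B_j$. Once two entries of a face are fixed, at most six values of the third put it in a given vertex. So some listed face lies in $R$ with probability at most $6L\delta$. Likewise, two listed faces lie in the same vertex with probability $O(1/q)$ if one has a variable that the other lacks.

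It remains to consider two listed faces of the same kind with the same variables. A face listed in the second stage contains either a new variable of its array, or one variable from each of $B_{j,I}$ and $B_{j',I'}$. Each first-stage variable lies in at most one $B_{j,I}$. Hence our two faces come from the same array, and differ only in a constant entry. There are two cases, with $x\ne y$ constant in both.
\begin{enumerate}
\item The faces are $(\{x,z\},c)$ and $(\{y,z\},c)$. Their ratios agree up to inversion only if $(x-c)(y-c)=(z-c)^2$. This is a nontrivial equation in $z$ for each $c$, and in $c$ for each $z$. At least one of $z,c$ is a variable.
\item The faces are $(x,c,\pm k)$ and $(y,c,\pm k)$. Their positions agree only if $x+y=2c$. This has probability $1/q$ if $c$ is a variable, and is excluded by the definition of a placement otherwise.
\end{enumerate}
The total probability of failure is thus at most $6L\delta+O_N(1/q)$, which is less than $1$ for $\delta=1/(12L)$.
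\end{proof}

We need some counts of edges. Call $(x,y,z)\in\Fq^3$ \emph{proper} if $(x,y,z,0,1)$ is a placement with seven distinct vertices. These vertices are determined by the functions
\[
\frac{z-x}{y-x},\quad\frac xy,\quad\frac yz,\quad\frac zx,\quad x,\quad y,\quad z,
\]
whose level sets form seven pencils of planes. Each $u\in V$ corresponds to six planes. A plane common to two pencils is of the form $x=0$ or $x=y$, up to permuting coordinates, and so corresponds to no vertex. Improper triples lie on the planes $x=0$, $x=\pm y$, the irreducible quadric $y^2=xz$, and their images under permutations. It follows that each plane of $u$ has the following properties.
\begin{enumerate}
\item[(a)] It contains $O(q)$ improper triples.
\item[(b)] On it, each of the other six functions takes every value at most $q$ times, and takes all but $O(1)$ values $q+O(1)$ times.
\end{enumerate}
In particular, $u$ lies in $6q^2+O(q)$ proper triples, of which $O(q)$ contain any given second vertex.

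We use the following theorem of Kahn \cite{Kahn}. For each $r$ and $\epsilon>0$ there is an $\alpha>0$ with this property: if an $r$-uniform hypergraph has a fractional matching of total weight $m$, in which the edges through any two vertices have total weight at most $\alpha$, then it has a matching of size at least $(1-\epsilon)m$.

\begin{lemma}\label{lem:almost}
There is an absolute constant $\eta>0$ with the following property. If $U\subseteq V$ has $m$ shapes, $3m$ ratios and $3m$ positions, and $|V\setminus U|\le\eta q$, then some matching in $U$ covers all but $o(q)$ of its vertices.
\end{lemma}
\begin{proof}
Let $\Omega$ be the set of proper triples with all their vertices in $U$, regarded as edges with multiplicity. By (a) and (b), each plane of $u\in U$ contains $O(\eta q^2)$ triples outside $\Omega$. So the degree $d(u)$ in $\Omega$ is $(1+O(\eta))\Delta$, where $\Delta=6q^2$.

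Let $\mathcal F$ be the space of real functions on $U$ with sum zero on each kind, with the maximum norm. Let $\Pi$ be the projection onto $\mathcal F$ that subtracts the mean on each kind; it has norm at most $2$. Define
\[
(\Lambda f)(u)=\frac1\Delta\sum_{u\in e\in\Omega}\ \sum_{u'\in e}f(u').
\]
Extend $f\in\mathcal F$ by zero outside $U$. By (b), summing $f$ at any one of the other six vertices over a plane of $u$ gives $O(q\|f\|)$. Discarding the triples outside $\Omega$, we obtain $\|\Lambda f-f\|=O(\eta)\|f\|$. For small $\eta$, the map $\Pi\Lambda$ therefore has an inverse on $\mathcal F$ of norm at most $2$. So some $f\in\mathcal F$ with $\|f\|=O(\eta)$ satisfies $\Pi(d/\Delta+\Lambda f)=0$.

Give $e\in\Omega$ the positive weight $(1+\sum_{u\in e}f(u))/\Delta$. The total weight at a vertex is $1+O(\eta)$ and depends only on its kind. Since $U$ and every edge have their kinds in the proportion $1:3:3$, this total is the same for all kinds. Rescaling gives a fractional perfect matching in which each pair of vertices carries weight $O(1/q)$. Kahn's theorem now applies.
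\end{proof}

The leftover vertices are absorbed by a variant of Montgomery's distributive absorption \cite{Mon}. For routing we use \emph{superconcentrators} \cite{Pip}. These are acyclic digraphs with $n$ sources (inputs), $n$ sinks (outputs) and $O(n)$ nodes and arcs, in which any $r$ inputs can be joined to any $r$ outputs by $r$ vertex-disjoint paths. They exist for every $n$.

\begin{theorem}\label{thm:matching}
For every $b$ and all sufficiently large $q$, each balanced set $V'\subseteq V$ with $|V\setminus V'|\le b$ has a perfect matching.
\end{theorem}
\begin{proof}
The \emph{type} of a vertex is its kind together with its value of $\phi$. There are six types of ratios, three of shapes and three of positions. The Jacobi sums $\sum_a\chi((a-1)^2/a)$, for $\chi\ne1=\chi^6$, and $\sum_a\chi(a(1-a))$, for cubic $\chi$, have modulus at most $\sqrt q$. Hence each type has at least $q/20$ vertices in $V'$. The \emph{pattern} of a set records how many vertices of each type it has, and this determines whether the set is balanced.

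Let $\gamma>0$ be a small absolute constant. Put each vertex of $V'$ into a set $Z$ independently with probability $\gamma$. By the bounded differences inequality \cite{McD}, we can choose $Z$ to contain a proportion $\gamma+o(1)$ of each kind, and so that each $u\in V'$ lies in at least $\gamma^6q^2$ proper triples whose other six vertices are in $Z$.

We now choose the following sets in $V'\setminus Z$, disjoint from one another.
\begin{enumerate}
\item For each pattern of a nonempty balanced set of size at most $42$, choose $|Z|$ sets with that pattern. Call them \emph{slots}.
\item For each type, take a superconcentrator whose inputs are the vertices of $Z$ of that type and whose outputs are the slot vertices of that type, deleting surplus inputs or outputs. Represent its inner nodes by new vertices of the same type.
\item For each node $u$ that is not an input, choose a $6$-set $T_u$ such that $T_u\cup\{u\}$ is balanced. This is possible because the last ratio chosen can have any value of $\phi$.
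\item Let $\mathcal Y$ consist of the slots, the sets $T_u\cup\{u\}$, and the sets $T_u\cup\{u'\}$ for arcs $u'\to u$. All are balanced. For each $Y\in\mathcal Y$, choose $W_Y$ so that both $W_Y$ and $Y\cup W_Y$ have perfect matchings. For this use Lemmas \ref{lem:lattice} and \ref{lem:absorber}, with $H=\Fq^*$ and with $R$ consisting of $Z$, the vertices outside $V'$, and those already chosen.
\end{enumerate}
The union $A$ of these sets has size $O(\gamma q)$, with an absolute implied constant. For small $\gamma$ all the choices are therefore possible, and $|A\cup Z|\le\eta q/2$.

We claim that $A\cup Z'$ has a perfect matching for every balanced $Z'\subseteq Z$. Split $Z'$ into $7$-sets, each with one shape, three ratios and three positions. Among any six elements of a group of order six, some nonempty subfamily has product $1$. So we can merge the $7$-sets into balanced sets of size at most $42$. Select a separate slot of the same pattern for each of these sets. In each superconcentrator, join the vertices of $Z'$ to the vertices of the selected slots by disjoint paths. For each node $u$ that is not an input, select $T_u\cup\{u'\}$ if the arc $u'\to u$ is on a path, and $T_u\cup\{u\}$ if $u$ is on no path. The selected members of $\mathcal Y$ partition $(A\cup Z')\setminus\bigcup W_Y$. Use the matching of $Y\cup W_Y$ when $Y$ is selected, and that of $W_Y$ otherwise. This proves the claim. The case $Z'=\emptyset$ shows that $A$ is balanced.

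After discarding $o(q)$ vertices, Lemma \ref{lem:almost} applies to $V'\setminus(A\cup Z)$. It gives a matching that covers all but $o(q)$ vertices of this set. Cover those vertices one at a time by disjoint edges whose other vertices are in $Z$. At each step only $o(q^2)$ of the $\gamma^6q^2$ choices meet an earlier edge. The unused part $Z'$ of $Z$ is balanced, because $V'$, $A$ and all edges are. The claim completes the matching.
\end{proof}

When $q\equiv13,19\pmod{24}$, the parity of the nonsquare ratios prevents a $G$-invariant solution. We correct it on a bounded set of vertices, where only $H_0$ is kept.

\begin{lemma}\label{lem:parity}
Let $q\equiv13,19\pmod{24}$. There is an $H_0$-coverable set $X\subseteq V$, of size bounded independently of $q$, whose kinds are in the proportion $1:3:3$ and which contains an odd number of nonsquare ratios.
\end{lemma}
\begin{proof}
We have $\Fq^*=H_0\times\langle\zeta\rangle$, where $\zeta$ is a nonsquare of order $r\in\{2,4\}$. Each vertex of $V$ splits into $r$ orbits of $G_{H_0}$, permuted cyclically by $\zeta$.

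Consider $B=(a,1,a(2-a),0,k)$. It has the shape of $\{0,1,a\}$ and the ratios $a$, $2-a$, $a(2-a)$. Avoiding boundedly many values of $a$, and then of $k$, we can ensure that $\partial B$ is an edge, and that the shape of $\{0,1,\zeta a\}$ and the ratio $\zeta a$ are two further vertices of $V$. Let $X_0$ be obtained from $\partial B$ by substituting these two vertices for its shape and for the ratio $a$. Then $X_0$ has an odd number of nonsquare ratios.

The families $F^+=\{\{\zeta^i,\zeta^{i+1}a\}\}_i$ and $F^-=\{\{\zeta^i,\zeta^ia\}\}_i$ partition the same set of $2r$ elements. Choose $z$ and $c$ so that all the tuples below are placements, and put
\[
\Phi^\pm=\sum_{\{x,y\}\in F^\pm}\bigl[(x,y,z,0,1)+(x,y,0,c,1)-(x,y,z,c,1)\bigr].
\]
The faces of a bracket that involve both $x$ and $y$ sum to $\{x,y,0\}+(\{x,y\},0)$. All other faces cancel in $\Phi^+-\Phi^-$. Hence
\[
Y=\partial_{H_0}\Bigl(\Phi^+-\Phi^-+\sum_{i=0}^{r-1}\zeta^iB\Bigr)
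\]
is exactly the set of $G_{H_0}$-orbits contained in the vertices of $X_0$.

Apply Lemma \ref{lem:absorber} to $Y$, with $H=H_0$ and with $R$ consisting of $X_0$ and the vertices outside $V$. Let $X_1$ be the set of vertices containing the members of $W$. It is balanced, since $M^-$ gives a perfect matching of it. Developing
\[
M^+\cup\zeta M^-\cup\dots\cup\zeta^{r-1}M^-
\]
under $G_{H_0}$ covers every face belonging to $X_0\cup X_1$ exactly once. Take $X=X_0\cup X_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The number of nonsquare ratios in $V$ is $(q-1)/4$ if $q\equiv1\pmod4$, and $(q-7)/4$ if $q\equiv3\pmod4$. It is even exactly when $q\equiv1,7\pmod{24}$. Put $X=\emptyset$ in that case, and otherwise take $X$ from Lemma \ref{lem:parity}.

The set $V\setminus X$ has $m$ shapes, $3m$ ratios and $3m+1$ positions for some $m$, and the product of $\phi$ over it is a square. Choose a position $\pm t\in V\setminus X$ with $\phi(\pm t)$ equal to this product. Removing it leaves a balanced set, which has a perfect matching by Theorem \ref{thm:matching}. So $V\setminus\{\pm t\}$ is $H_0$-coverable, and it is $\Fq^*$-coverable if $q\equiv1,7\pmod{24}$. Lemma \ref{lem:complete} gives a large set admitting $H_0$, and one admitting $\pm H_0$ in the latter case. Every group allowed by the theorem is a subgroup of the corresponding one of these.
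\end{proof}

We turn to the recursion. The triples $T(u,v)$ below, and their arrangement by an alternating form, are due to Wang and Shi \cite{WS}. We choose the classes so that multipliers permute them.

\begin{proof}[Proof of Theorem \ref{thm:lift}]
Let $E=\mathbb F_{q^n}$. Let $S$ and $S_E$ be the groups of nonzero squares of $\Fq$ and $E$. Both have odd order, and $S_E\cap\Fq=S$.

In the given large set, let $\mathcal D$ be the system containing $\{\infty_1,\infty_2,0\}$, and let $Q_*$ be the class of that triple. By Lemma \ref{lem:inv}, affine maps extend to automorphisms in at most one way. So $G_S$, having odd order, fixes both infinite points. A nonidentity element of $S$ fixes no triple $\{\infty_1,a,b\}$ with $a,b\in\Fq$. Hence $S$ permutes the other $(q-1)/2$ classes of $\mathcal D$ regularly. Let $Q$ be one of them. If the multiplier $-1$ is admitted, it exchanges the infinite points. It also fixes each of these classes, because it commutes with a regular abelian group of odd order.

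Since $n$ is odd, the stabilizer in $E^*$ of a $2$-dimensional $\Fq$-subspace $L$ is $\Fq^*$. Take one $L$ from each orbit, and a nonzero alternating form $f$ on it. For $u\in L\setminus\{0\}$ choose a set $C(u)$ of coset representatives of $\langle\omega\rangle$ in $S$, such that $C(\lambda u)=\lambda^2C(u)$ for $\lambda\in\Fq^*$. Put
\begin{align*}
T(u,v)&=\{u+v,\ \omega u+\omega^2v,\ \omega^2u+\omega v\},\\
P(L,u)&=\{\pm T(u,v): v\in L,\ f(u,v)\in C(u)\}.
\end{align*}
As $v$ runs over the line $f(u,v)=s$, the three entries of $T(u,v)$ run over the lines on which $f(u,\cdot)$ equals $s$, $\omega^2s$ and $\omega s$. So $P(L,u)$ partitions $L\setminus\Fq u$.

A zero-sum triple spanning $L$ has exactly six representations, of the form $T(\omega^iu,\omega^{-i}v)$ and $T(\omega^iv,\omega^{-i}u)$. Exactly one of $\pm f(u,v)$ is a square, and the sets $C(\omega^iu)$ partition $S$, as do the sets $C(\omega^iv)$. The triple therefore lies in exactly one of the classes $P(L,u')=P(L,-u')$. Also $P(L,\lambda u)=\lambda P(L,u)$ for $\lambda\in\Fq^*$. We may thus define $P(hL,hu)=hP(L,u)$ for all $h\in E^*$.

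Let multiplication by $u\in S_E$ fix the infinite points. The sets
\[
\bigcup_{u\in S_E}uQ_*\qquad\text{and}\qquad uQ\cup\bigcup_{L\ni u}P(L,u)\quad(u\in S_E)
\]
are parallel classes on $E\cup\{\infty_1,\infty_2\}$. They contain each noncollinear zero-sum triple once, and one copy of $\mathcal D$ on each $1$-dimensional subspace together with the infinite points. So they form a KTS. It is invariant under $S_E$, and under $-1$ if $\mathcal D$ is.

A noncollinear triple of $E$ has exactly one zero-sum translate. Any other triple lies in an affine line together with the infinite points, and has exactly one translate in the copy of $\mathcal D$ parallel to that line. The translates of our KTS therefore form the required large set.
\end{proof}

\section{Example: a $2$-transitive LKTS(33)}\label{sec:eg}
For $q=7$, the set $V$ consists of the single position $\pm\omega^2$. Lemma \ref{lem:complete} gives at once an LKTS(9) admitting $\mathbb F_7^*$.

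Now let $q=31$ and $\omega=5$. The nonspecial shapes are those of $\{0,1,a\}$ for $a=3,4,5,12$. The ratios in $V$ are the powers $3^i$ with $1\le i\le14$ and $5\nmid i$. The following placements, with $c=0$ and $k=1$, form a perfect matching of $V\setminus\{\pm14\}$.
\[
\begin{array}{c|c|c|c}
\text{triple}&\text{shape }a&\text{exponents }i&\text{positions, up to sign}\\\hline
\{16,24,29\}&3&3,4,7&15,7,2\\
\{8,13,27\}&4&1,8,9&8,13,4\\
\{9,19,28\}&5&2,12,14&9,12,3\\
\{6,10,20\}&12&6,11,13&6,10,11
\end{array}
\]
With $\sigma(1)=1$, Lemma \ref{lem:complete} gives the class
\begin{align*}
P_{0,\pm1}=\{&\{\infty_1,1,26\},\{\infty_2,5,30\},\{0,14,17\},\{16,24,29\},\\
&\{2,7,15\},\{8,13,27\},\{4,18,23\},\{9,19,28\},\\
&\{3,12,22\},\{6,10,20\},\{11,21,25\}\}.
\end{align*}
Its $15$ multiples by squares, together with $P_{0,*}$, form a KTS(33). The $31$ translates of this system form an LKTS(33) on whose systems $\mathrm{AGL}(1,31)$ acts sharply $2$-transitively. Theorem \ref{thm:lift} carries both examples to all odd powers of $7$ and $31$, the first further order being $345$.

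\end{document}
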